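# Carleson embeddings of Dirichlet-type and Besov–Sobolev spaces for all exponents and dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Zhou recently characterized the measures $\mu$ on the disc for which $\mathcal D^p_{p-1}\subset L^p(\mu)$, $p>2$. We determine, up to constants, the norm of the embedding $B^\sigma_p(\mathbb B_n)\to L^q(\mu)$ for all $n\ge1$, $\sigma\ge0$, $0<p\le\infty$ and $0<q<\infty$. Their problem is the case $n=1$, $\sigma=1/p$, $q=p>2$. In particular, we settle $\mathcal D^p_{p-1}\to L^q(\mu)$ for $q<p$, obtain a testing theorem on the ball for every $1<p<\infty$, and describe the Carleson measures of the Bloch space by two explicit integrals.

## 1. Results

Let $\mathbb B$ be the unit ball of $\mathbb C^n$. Put
$$\delta(z)=1-|z|^2,\qquad \rho(z,w)=|1-\langle z,w\rangle|,\qquad d\lambda=\delta^{-n-1}d\mathrm{Vol}.$$
For $0<p\le\infty$ and $\sigma\ge0$, the space $B^\sigma_p$ consists of the holomorphic functions with
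$$\|f\|=|f(0)|+\|\delta^{\ell+\sigma}\mathcal R^\ell f\|_{L^p(\lambda)}<\infty .$$
Here $\mathcal R$ is the radial derivative and $\ell\geq1$ is a fixed integer with $\ell+\sigma>n/p$. In the disc, $B_p^{1/p}=\mathcal D^p_{p-1}$. In every dimension, $B^0_\infty$ is the Bloch space.

Throughout, $\mu\neq0$ is a finite positive Borel measure on $\mathbb B$, $\|\cdot\|_q$ is the $L^q(\mu)$ quasi-norm, and
$$N=\|\mathrm{id}:B^\sigma_p\to L^q(\mu)\|\in(0,\infty].$$
Implicit constants never depend on $\mu$.

### Previously known results

* For $\mathcal D^p_{p-1}$, the case $q=p\le2$ is in Wu [W], and $q>p$ is in Girela–Peláez [GP]. Hu and Zhou [HZ1] solved $q=p>2$ using a dyadic packing energy and a Haar energy.
* The disc with $\sigma<1/p$ and $p,q>1$ is treated by Arcozzi–Rochberg–Sawyer [ARS1]. The Bergman range $\sigma>n/p$ is classical; see Luecking [L].
* On the ball, $p=q=2$ was solved for $\sigma\le1/2$ in [ARS2, T], and for all $\sigma>0$ by Volberg and Wick [VW].
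* For other $p>1$, potential theory applies when $\sigma$ is small, roughly $\sigma p<1$, because cancellation can then be ignored [CV, CO]. A one-box condition settles $p\le\min(1,q)$, and also $p<q$ with $\sigma>0$; see [ZZ].
* For the Bloch space of the disc, [GPPR] shows that $\int\log^{q/2}(8/\delta)\,d\mu<\infty$ is necessary and $\int\log^{q}(8/\delta)\,d\mu<\infty$ is sufficient. Hu and Zhou [HZ2] gave a characterization by a capacity, defined through semidefinite optimization over matrices of unbounded size.

### The new results

A *tent* is a set $Q(z,t)=\{\zeta\in\mathbb B:\rho(z,\zeta)<t\}$ with $z\in\mathbb B$ and $t>0$. Write $\mu_Q$ for the restriction of $\mu$ to $Q$, and set
$$k_w(z)=\frac{\delta(w)}{1-\langle z,w\rangle},\qquad P_a(w)=\int|k_w|^a\,d\mu,\qquad \frac1s=\max\Big(0,\frac12-\frac1p\Big).$$
The *size potential* is
$$U_\mu(z)=\big\|t^{-\sigma}\mu(Q(z,t))^{1/p}\big\|_{L^s((\delta(z)/2,\,4),\,dt/t)},$$
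where $x^{1/\infty}=1$. Given an integer $b$, the *cancellation potential* is
$$V_\mu(z)=\left(\int_{\mathbb B}\Big|\delta(w)^{-\sigma}\int k_w^b\,d\mu\Big|^{p'}\frac{|k_w(z)|^b}{P_b(w)}\,d\lambda(w)\right)^{1/p'}$$
if $p>1$, and $V_\mu=0$ if $p\le1$.

**Theorem A.** *Let $n\ge1$, $\sigma\ge0$, $0<p\le\infty$ and $0<q<\infty$. The following hold for every integer $b\ge b_0(n,\sigma,p,q)$.*

*(a) If $q<p$ and $1/r=1/q-1/p$, then*
$$N\approx\|U_\mu\|_r+\|V_\mu\|_r .$$

*(b) If $p\le q$, then $N\approx\mathsf B+\mathsf P+\mathsf T$, where*
$$\mathsf B=\sup_{z,t}t^{-\sigma}\mu(Q(z,t))^{1/q},\qquad 
\mathsf P=\sup_Q\mu(Q)^{\frac1q-\frac12}\|U_{\mu_Q}\|_{L^s(\mu_Q)},$$
$$\mathsf T=\sup_Q\mu(Q)^{-1/q'}\left(\int_Q\Big|\delta(w)^{-\sigma}\int_Qk_w^b\,d\mu\Big|^{p'}d\lambda(w)\right)^{1/p'}.$$
*Here $Q$ runs over tents with $\mu(Q)>0$. The term $\mathsf P$ is omitted if $p\le2$, and $\mathsf T$ is omitted if $p\le1$.*

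In the setting of [HZ1], $\mathsf P$ and $\mathsf T$ play the roles of the packing and Haar energies.

For $\mathcal D^p_{p-1}$, part (a) also has a dyadic form. Let $\Delta$ be a dyadic system on the circle, with normalized length $|I|$. Let $I_\pm$ be the children of $I$ and $Q_I$ its Carleson box. Put
$$u_I=\Big(\frac{\mu(Q_I)}{|I|}\Big)^{1/p},\qquad m_I=\frac{\mu(Q_{I_+})-\mu(Q_{I_-})}{\mu(Q_I)}\qquad(0/0=0).$$

**Theorem B.** *Let $1<p<\infty$, $0<q<p$ and $1/r=1/q-1/p$. Then*
$$\|\mathrm{id}:\mathcal D^p_{p-1}\to L^q(\mu)\|\approx\|U^\Delta\|_r+\|V^\Delta\|_r,$$
*where $U^\Delta(z)=\|(u_I1_{Q_I}(z))_{I\in\Delta}\|_{\ell^s}$ and $V^\Delta(z)=\|(m_Iu_I1_{Q_I}(z))_{I\in\Delta}\|_{\ell^{p'}}$.*

Taking $p=\infty$ and $\sigma=0$ in Theorem A gives the following.

**Corollary C.** *For the Bloch space of $\mathbb B$ and every $0<q<\infty$,*
$$N^q\approx\int\log^{q/2}\frac8\delta\,d\mu+\int\left(\int\frac{|\int k_w^b\,d\mu|}{\int|k_w|^b\,d\mu}\,|k_w(z)|^b\,d\lambda(w)\right)^qd\mu(z).$$

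To my knowledge, no characterization was previously known in the following ranges:

* $\mathcal D^p_{p-1}$ with $q<p$, $1<p<\infty$ and $p\ne2$;
* $n\ge2$ with $1/p<\sigma\le n/p$, $1<p<\infty$, $p\ne2$ and $q\le p$. This includes the ball version of the problem in [HZ1].

Corollary C replaces the capacity of [HZ2] by explicit integrals, and it holds in every dimension.

### Method and credits

Splitting a function into a part with $\mu$-mean zero and a drift is the idea of [HZ1]. Their implementation uses Haar functions and the fact that every harmonic function in the disc has the form $f+\bar g$. We apply the splitting directly to holomorphic kernels.

The resulting sums are not martingales, so we need a square function inequality for an arbitrary measure (Section 3). It is in the spirit of the Burkholder–Gundy inequalities [B]. We also need a Wolff-type theorem for kernels with tails (Section 4), modelled on Cascante–Ortega–Verbitsky [COV]. The use of Khinchine's inequality follows [L], and the covering arguments follow Sawyer [S] and Verbitsky [V].

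## 2. Preliminaries

The function $\rho^{1/2}$ satisfies the triangle inequality [R, 5.1.2], and $\delta(w)/2\le\rho(z,w)<2$. Thus $|k_w|\le2$. Also, $Q(z,t)$ is empty for $t\le\delta(z)/2$ and equals $\mathbb B$ for $t\ge2$.

Let $\Omega_j=\{2^{-j-1}<\delta\le2^{-j}\}$ for $j\geq0$. For $a>n$,
$$\int_{Q(z,t)}\delta^a\,d\lambda\lesssim t^a,\qquad \int_{\Omega_j}|k_w(z)|^a\,d\lambda(w)\lesssim1. \tag{2.1}$$
The first bound is the standard volume estimate. The second follows by applying the first, with an exponent in $(n,a)$, on dyadic shells. For any positive measure $\nu$ and $a>0$,
$$\int|k_w|^a\,d\nu\approx\sum_{i\ge0}2^{-ia}\nu\big(Q(w,2^i\delta(w))\big). \tag{2.2}$$

If $\delta(z)/2\le t\le16$, the point $z_t=(1-t/16)z$ satisfies $t/16\le1-|z_t|\le3t$ and $\rho(\cdot,z_t)\le\rho(\cdot,z)+t/16$. Hence
$$\delta(z_t)\approx t,\qquad |k_{z_t}|\approx1\ \text{ on }Q(z,t)\cup\{z\}. \tag{2.3}$$

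We use Vitali's lemma in the following form. If each $z\in E$ is assigned a nonempty tent $Q(z,t)$ with $t\le2$, then some countable disjoint subfamily $Q(z_i,t_i)$ satisfies $E\subset\bigcup_i Q(z_i,8t_i)$.

A *lattice* is a sequence $\Lambda$ such that the Bergman balls $D_v$ of some fixed radius, centred at $v\in\Lambda$, cover $\mathbb B$ with bounded overlap. When $w$ and $v$ are at bounded Bergman distance, $\delta(w)\approx\delta(v)$ and $|k_w|\approx|k_v|$.

We use two standard representation theorems. Both are in [ZZ], where $B_p^\sigma$ is called $A^p_{\sigma p-n-1}$ for $p<\infty$ and $\Lambda_{-\sigma}$ for $p=\infty$. The first goes back to Coifman and Rochberg.

**(F1)** For every sufficiently large $a$, there is a lattice $\Lambda$ such that $c\mapsto\sum_vc_v\delta(v)^{-\sigma}k_v^a$ maps $\ell^p(\Lambda)$ boundedly onto $B^\sigma_p$.

**(F2)** If $1<p\le\infty$ and $b$ is sufficiently large, then $c\mapsto f_c=\int c(w)\delta(w)^{-\sigma}k_w^b\,d\lambda(w)$ maps $L^p(\lambda)$ boundedly onto $B_p^\sigma$.

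By the open mapping theorem, preimages can be chosen with comparable norm. Finally, for $p<\infty$ put
$$\mathcal M(z)=\sup_{t>0}t^{-\sigma}\mu(Q(z,t))^{1/p}.$$
Then $U_\mu=\mathcal M$ when $p\le2$.

## 3. A square function inequality for arbitrary measures

Set
$$\vartheta(w)=P_b(w)^{-1}\int k_w^b\,d\mu,\qquad g_w=k_w^b-\vartheta(w)|k_w|^b .$$
Then $|\vartheta|\le1$ and $\int g_w\,d\mu=0$.

**Theorem 3.1.** *Let $0<q<\infty$, $M\ge1$, and let $b\ge(2q+5)M$ be an integer. For a bounded function $a$ with compact support in $\mathbb B$, put $A_j(z)=\int_{\Omega_j}|a(w)||k_w(z)|^Md\lambda(w)$. Then*
$$\Big\|\int a(w)g_w\,d\lambda(w)\Big\|_q\lesssim\Big\|\Big(\sum_jA_j^2\Big)^{1/2}\Big\|_q .$$

**Proof.** It suffices to estimate the real part. Fix $\varepsilon>0$ and define
$$f_j=\operatorname{Re}\int_{\Omega_j}a(w)g_w\,d\lambda(w),\qquad F_j=\sum_{i\le j}f_i,$$
$$H_j=\sum_{i\le j}2^{(i-j)/2}A_i,\qquad S_j=\Big(\varepsilon^2+\sum_{i\le j}H_i^2\Big)^{1/2},$$
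with $F_{-1}=0$ and $S_{-1}=\varepsilon$. These functions are bounded, and $|f_j|\lesssim A_j\le H_j\le S_j$.

*Step 1: oscillation.* We have $|z-w|^2\le2\rho(z,w)$ and $|\langle z-w,z\rangle|\le\rho(z,w)+\delta(z)\le3\rho(z,w)$. Writing $v=(v-z)+z$ gives
$$|\langle z-w,v\rangle|\le2\rho(z,w)^{1/2}\rho(z,v)^{1/2}+3\rho(z,w).$$

Let $z\in\mathbb B$, $w\in\Omega_j$ and $v\in\Omega_i$ with $i\le j$. Put $D=2/|k_w(z)|\ge1$. Both $\rho(z,w)/\rho(z,v)$ and $\rho(z,w)/\rho(w,v)$ are at most $2D2^{i-j}$. Since
$$\frac{k_v(z)}{k_v(w)}-1=\frac{\langle z-w,v\rangle}{1-\langle z,v\rangle},$$
and likewise with $z$ and $w$ interchanged, we obtain
$$|k_v(z)-k_v(w)|\le9D\,2^{(i-j)/2}\min(|k_v(z)|,|k_v(w)|).$$
In particular, the two moduli differ by a factor of at most $10D$.

On $|\xi|\le2$, the functions $\xi^b$, $|\xi|^b$ and $|\xi|^M$ have gradient $O(|\xi|^{M-1})$. Integrating in $v$ therefore gives
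$$|f_i(w)-f_i(z)|+|A_i(w)-A_i(z)|\lesssim D^M2^{(i-j)/2}A_i(z),\qquad A_i(w)\gtrsim D^{-M}A_i(z).$$
Also $|S_j(w)-S_j(z)|\le\sum_{i\le j}|H_i(w)-H_i(z)|\lesssim\sum_{i\le j}|A_i(w)-A_i(z)|$. Hence
$$|F_{j-1}(w)-F_{j-1}(z)|+|S_j(w)-S_j(z)|\lesssim D^MH_j(z),\qquad S_j(w)\gtrsim D^{-M}S_j(z). \tag{3.1}$$

*Step 2: a one-step inequality.* Let $m=\lfloor q/2\rfloor+1$, so that $2m>q$ and $b\ge(4m+1)M$. Put
$$\Phi_j=F_j^{2m}S_j^{q-2m},\qquad G_j=F_{j-1}^{2m-1}S_j^{q-2m},\qquad x=|F_{j-1}|/S_j .$$
Taylor's formula and the mean value theorem give
$$F_j^{2m}-F_{j-1}^{2m}\le2mF_{j-1}^{2m-1}f_j+C(|F_{j-1}|+S_j)^{2m-2}H_j^2,$$
$$S_{j-1}^{q-2m}-S_j^{q-2m}\ge(m-q/2)S_j^{q-2m-2}H_j^2 .$$
Consequently,
$$\Phi_j-\Phi_{j-1}\le2mG_jf_j+\big[C(1+x)^{2m-2}-(m-q/2)x^{2m}\big]S_j^{q-2}H_j^2. \tag{3.2}$$

*Step 3: the linear term.* Because $\int g_w\,d\mu=0$,
$$\int G_jf_j\,d\mu=\operatorname{Re}\int_{\Omega_j}a(w)\int\big(G_j(z)-G_j(w)\big)g_w(z)\,d\mu(z)\,d\lambda(w).$$
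By (3.1), with $x$, $S_j$ and $H_j$ evaluated at $z$,
$$|F_{j-1}(w)^{2m-1}-F_{j-1}(z)^{2m-1}|\,S_j(w)^{q-2m}\lesssim D^{(4m-1-q)M}(1+x)^{2m-2}S_j^{q-2}H_j,$$
$$|F_{j-1}(z)|^{2m-1}|S_j(w)^{q-2m}-S_j(z)^{q-2m}|\lesssim D^{(2m+2-q)M}x^{2m-1}S_j^{q-2}H_j .$$
Thus $|G_j(z)-G_j(w)|\lesssim D^{4mM}(1+x)^{2m-1}S_j^{q-2}H_j$. Moreover, $D^{4mM}|g_w(z)|\lesssim|k_w(z)|^M$. Integrating first in $w$ and using $A_j\le H_j$, we get
$$\Big|\int G_jf_j\,d\mu\Big|\lesssim\int(1+x)^{2m-1}S_j^{q-2}H_j^2\,d\mu. \tag{3.3}$$

*Step 4: summation.* The function $C(1+x)^{2m-1}-(m-q/2)x^{2m}$ is bounded above on $[0,\infty)$. So (3.2) and (3.3) give
$$\int(\Phi_j-\Phi_{j-1})\,d\mu\le C\int S_j^{q-2}(S_j^2-S_{j-1}^2)\,d\mu\le C'\int(S_j^q-S_{j-1}^q)\,d\mu .$$
Summing, $\int\Phi_J\,d\mu\lesssim\int S_J^q\,d\mu$. Since $|F_J|^q\le S_J^q+\Phi_J$, we have $\|F_J\|_q\lesssim\|S_J\|_q$. Young's inequality gives $\sum H_j^2\lesssim\sum A_j^2$. Take $J$ large and let $\varepsilon\to0$. ∎

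## 4. Positive operators

In this section $1<p\le\infty$, and $\beta$ is an integer that is large in terms of $n,\sigma,p,q$. Let $\psi_w$ denote either $k_w^\beta$ or $|k_w|^\beta$. Put
$$h(w)=\delta(w)^{-\sigma}\Big|\int\psi_w\,d\mu\Big|,\qquad \pi_w=\frac{|k_w|^\beta}{P_\beta(w)},\qquad d\eta=h^{p'}d\lambda,$$
$$Tc=\int c(w)h(w)\pi_w\,d\lambda(w),\qquad Ku=\int u(w)\pi_w\,d\eta(w),\qquad W=K1 .$$
Let $\|T\|$ be the norm of $T:L^p(\lambda)\to L^q(\mu)$. The substitution $c=uh^{p'-1}$ shows that it equals the norm of $K:L^p(\eta)\to L^q(\mu)$. Each $\pi_w\,d\mu$ is a probability measure, so
$$\int Ku\,d\mu=\int u\,d\eta\qquad(u\ge0). \tag{4.1}$$

**Proposition 4.1.** *If $p=\infty$, then $\|T\|=\|W\|_q$. If $0<q<p<\infty$, then*
$$\|T\|\le\|W^{1/p'}\|_r\lesssim\|T\|+\|\mathcal M\|_r .$$

**Proof.** The case $p=\infty$ follows from positivity. For $p<\infty$ we have $|Ku|\le(K|u|^p)^{1/p}W^{1/p'}$. Hölder's inequality and (4.1) then give the first bound.

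The proof of the second bound uses only $0\le h\le\delta^{-\sigma}P_\beta$. By monotone convergence we may therefore cut $h$ off to a compact set, so that $W$ is bounded. We may also assume $\|\mathcal M\|_r<\infty$. Put
$$\kappa=\sigma p,\qquad\theta=r/p',\qquad\alpha=\beta-\kappa-1.$$
Take $\beta$ so large that $\beta>n$, $\beta\ge\sigma p'$, $\alpha>0$ and $\alpha\ge\beta(1-\theta)$.

*Step 1: truncated potentials.* Define
$$m_t(z)=\sup_{\tau\ge t}\tau^{-\kappa}\mu(Q(z,\tau)),\qquad 
Y_t(z)=m_t(z)^{p'-1}+\int\frac{\delta(w)^\beta\,d\eta(w)}{(t+\rho(z,w))^\beta P_\beta(w)},$$
and let $Y=\mathcal M^{p'}+W$. Then $0<Y_t\le Y$, and
$$Y_\tau\le Y_t\le(\tau/t)^\beta Y_\tau\quad(t\le\tau),\qquad Y_t(z)\approx Y_t(w)\quad(\rho(z,w)\le t). \tag{4.2}$$
The first statement uses $m_t\le(\tau/t)^\kappa m_\tau$. The second uses $t+\rho(z,\cdot)\le3(t+\rho(w,\cdot))$, and $Q(z,\tau)\subset Q(w,4\tau)$ for $\tau\ge t$.

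Define $R_w>0$ and $y(w)$ by
$$R_w^\alpha=2\int\rho(\cdot,w)^\alpha\pi_w\,d\mu,\qquad y(w)=Y_{R_w}(w).$$
By Chebyshev's inequality, $\int_{Q(w,R_w)}\pi_w\,d\mu\ge1/2$. With $L=L(z,w)=\max(\rho(z,w),R_w)$, (4.2) gives
$$Y_L(z)\lesssim y(w)\lesssim(L/R_w)^\beta\,Y(z). \tag{4.3}$$

The set $\{\rho(\cdot,w)^\alpha<R_w^\alpha/4\}$ contributes at most half of the integral defining $R_w$. Summing over dyadic shells outside this set, we find
$$R_w^\alpha P_\beta(w)\le4\delta(w)^\beta\int_{\rho(\cdot,w)\ge4^{-1/\alpha}R_w}\rho(\cdot,w)^{-\kappa-1}d\mu\lesssim\delta(w)^\beta R_w^{-1}m_{R_w}(w).$$
So, with $\epsilon=(\beta-\kappa)(p'-1)>0$,
$$\frac{h(w)^{p'}}{P_\beta(w)}\le\big(\delta(w)^{-\kappa}P_\beta(w)\big)^{p'-1}\lesssim\Big(\frac{\delta(w)}{R_w}\Big)^{\epsilon}y(w). \tag{4.4}$$

*Step 2: we claim that*
$$K(y^{\xi-1})\lesssim W^\xi\qquad(0<\xi<1). \tag{4.5}$$
Fix $z$ and let $d\nu(w)=\pi_w(z)\,d\eta(w)$. This measure has total mass $W(z)$, and clearly $\nu\{\rho(z,\cdot)\ge t\}\le2^\beta Y_t(z)$.

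If $\rho(z,w)<t\le R_w$, then $y(w)\le Y_t(w)\lesssim Y_t(z)$. By (4.4), the set of such $w$ has $\nu$-measure at most
$$CY_t(z)\int_{Q(z,t)}|k_w(z)|^\beta\Big(\frac{\delta(w)}t\Big)^\epsilon d\lambda(w)\lesssim Y_t(z),$$
where we applied (2.1) on the shells $\rho(z,w)\approx2^{-i}t$. Thus $\nu\{L(z,\cdot)\ge t\}\lesssim Y_t(z)$ for all $t$.

By (4.3), it follows that $\nu\{L(z,\cdot)\ge L(z,w)\}\le Cy(w)$ for every $w$. The set $\{y\le x\}$ is therefore contained in a nested union of superlevel sets of $L(z,\cdot)$, each of measure at most $Cx$. Hence $\nu\{y\le x\}\lesssim\min(x,W(z))$, and
$$\int y^{\xi-1}d\nu=(1-\xi)\int_0^\infty x^{\xi-2}\nu\{y\le x\}\,dx\lesssim W(z)^\xi .$$

*Step 3: the test function.* Let $\gamma=\theta/q=(p-1)/(p-q)$ and $u=y^{\gamma-1}$. Note that $p(\gamma-1)=\theta-1$. Put
$$\mathcal I=\int Y^\theta d\mu<\infty,\qquad \mathcal E=\int u^p\,d\eta=\int y^{\theta-1}d\eta .$$
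We show that, for some $a=a(p,q)\in(0,q]$,
$$\mathcal E\lesssim\mathcal I,\qquad \int WY^{\theta-1}d\mu\lesssim\int(Ku)^aY^{\theta-a\gamma}d\mu. \tag{4.6}$$

Suppose first that $q\ge1$, so $\theta,\gamma\ge1$. By (4.3), $y(w)\lesssim Y$ on $Q(w,R_w)$. Hence $y(w)^{\theta-1}\lesssim\int Y^{\theta-1}\pi_w\,d\mu$, which gives $\mathcal E\lesssim\int WY^{\theta-1}d\mu\le\mathcal I$.

Take $a=1/(2\gamma-1)$, so that $1=u^a(y^{-1/2})^{1-a}$. Hölder's inequality and (4.5) give
$$W\lesssim(Ku)^aY^{(1-a)/2}=(Ku)^aY^{1-a\gamma}.$$
This proves (4.6) for $q\geq1$.

Now suppose $q<1$, so $\theta<1$. Then $\mathcal E\lesssim\mathcal I$ by (4.1) and (4.5). By (4.3) and $\beta(1-\theta)\le\alpha$,
$$\int Y^{\theta-1}\pi_w\,d\mu\lesssim y(w)^{\theta-1}\int(L/R_w)^\alpha\pi_w\,d\mu\le\tfrac32\,y(w)^{\theta-1}.$$
Hence $\int WY^{\theta-1}d\mu\lesssim\mathcal E=\int K(y^{\theta-1})\,d\mu$.

Take $a=q/2$ and $\xi=\theta/(2-q)$, so that $y^{\theta-1}=u^a(y^{\xi-1})^{1-a}$. Hölder's inequality and (4.5) give $K(y^{\theta-1})\lesssim(Ku)^aY^{\theta-a\gamma}$. This proves (4.6) for $q<1$.

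Finally, $Y^\theta\le2WY^{\theta-1}+2^\theta\mathcal M^r$. By (4.6) and Hölder's inequality,
$$\mathcal I\lesssim\|Ku\|_q^a\,\mathcal I^{1-a/q}+\|\mathcal M\|_r^r\lesssim\|T\|^a\,\mathcal I^{1-a/r}+\|\mathcal M\|_r^r .$$
Therefore $\|W^{1/p'}\|_r\le\mathcal I^{1/r}\lesssim\|T\|+\|\mathcal M\|_r$. ∎

**Proposition 4.2.** *If $1<p\le q<\infty$, then $\|T\|\lesssim\mathsf B+\mathsf T_\psi$, where $\mathsf T_\psi$ is $\mathsf T$ with $\psi_w$ in place of $k_w^b$.*

**Proof.** All three quantities are homogeneous of degree $1/q$ in $\mu$, so assume $\mathsf B+\mathsf T_\psi=1$. Given $z$ and $t$, put
$$Q_i=Q(z,2^it),\qquad\mu^*(z,t)=\sum_{i\ge0}2^{-i(\beta+1)}\mu(Q_i).$$
If $w\in Q_0$ and $\zeta\notin Q_i$ with $i\ge2$, then $\rho(\zeta,w)\ge2^{i-2}t$. So for $w\in Q_0$,
$$h(w)\le\delta(w)^{-\sigma}\Big|\int_{Q_2}\psi_w\,d\mu\Big|+C\delta(w)^{\beta-\sigma}t^{-\beta}\sum_i2^{-i\beta}\mu(Q_i).$$
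Now use $\mathsf T_\psi\le1$, (2.1), and $\mu(Q_i)\le(2^it)^\sigma\mu(Q_i)^{1/q'}$. For $\beta>n+\sigma$ and $\beta\ge q(\sigma+1)$, we obtain
$$\eta(Q(z,t))^{1/p'}\lesssim\sum_i2^{-i(\beta-\sigma)}\mu(Q_i)^{1/q'}\lesssim\mu^*(z,t)^{1/q'}. \tag{4.7}$$

The adjoint $K^*g(w)=\int g\pi_w\,d\mu$ is a contraction on $L^\infty$. Let $g\ge0$ and suppose $K^*g(w)>\tau$. By (2.2),
$$\sum_i2^{-i\beta}\int_{Q(w,2^i\delta(w))}g\,d\mu\gtrsim\tau P_\beta(w)\gtrsim\tau\sum_i2^{-i\beta}\mu^*(w,2^i\delta(w)).$$
So some $t$ satisfies $\int_{Q(w,t)}g\,d\mu\gtrsim\tau\mu^*(w,t)>0$. We may take $t\le2$, since both sides are constant for $t\ge2$.

Choose disjoint tents $Q(w_i,t_i)$ among these by Vitali's lemma. Using (4.7), $\mu^*(w,8t)\lesssim\mu^*(w,t)$ and $p'\ge q'$, we get
$$\eta\{K^*g>\tau\}\lesssim\sum_i\mu^*(w_i,t_i)^{p'/q'}\lesssim(\|g\|_1/\tau)^{p'/q'}.$$
Marcinkiewicz interpolation shows that $K^*:L^{q'}(\mu)\to L^{p'}(\eta)$ has norm $\lesssim1$. ∎

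## 5. The size condition

Return to $0<p\le\infty$. Fix an even integer $M$, large in terms of $n,\sigma,p,q$. Let $\Lambda$ be the lattice given by (F1) for the exponent $M/2$. Let $\mathsf S$ be the best constant in $\|\mathcal Sc\|_q\le\mathsf S\|c\|_{\ell^p}$, where
$$\mathcal Sc=\Big(\sum_{v\in\Lambda}|c_v|^2\delta(v)^{-2\sigma}|k_v|^M\Big)^{1/2}.$$
Apply (F1) to finitely supported sequences with random signs. Khinchine's inequality and monotone convergence give
$$\mathsf S\lesssim N. \tag{5.1}$$

**Proposition 5.1.**

1. *If $q<p$, then $\mathsf S\approx\|U_\mu\|_r$. If also $p<\infty$, then $\|\mathcal M\|_r\lesssim\mathsf S$.*
2. *If $p\le q$, then $\mathsf S\approx\mathsf B+\mathsf P$, with $\mathsf P$ omitted for $p\le2$.*
3. *If $p\le1$, then $N\approx\mathsf S$.*

**Proof.** *Step 1: lower bounds.* For any countable family of nonempty tents with $t_i\le16$, and any $c_i\ge0$,
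$$\big\|\sup_ic_it_i^{-\sigma}1_{Q(z_i,t_i)}\big\|_q\lesssim\mathsf S\|c\|_{\ell^p}. \tag{5.2}$$
Indeed, by (2.3) there are $v(i)\in\Lambda$ with $\delta(v(i))\approx t_i$ and $|k_{v(i)}|\approx1$ on the $i$-th tent. Apply $\mathcal S$ to the sequence $v\mapsto\sup\{c_i:v(i)=v\}$. Taking a single tent gives $\mathsf B\lesssim\mathsf S$.

Let $q<p<\infty$ and $\mathcal M_J=\min(\mathcal M,2^J)$. For each integer $j\le J$, Vitali's lemma gives disjoint tents $Q_{ji}=Q(z_{ji},t_{ji})$ with $t_{ji}\le2$ such that
$$\mu(Q_{ji})>2^{jp}t_{ji}^{\sigma p},\qquad\{\mathcal M>2^j\}\subset\bigcup_iQ(z_{ji},8t_{ji}).$$
For $\zeta\in Q_{ji}$ we have $Q_{ji}\subset Q(\zeta,4t_{ji})$, so $\mathcal M(\zeta)>4^{-\sigma}2^j$. Put $c_{ji}=2^{jr/q}t_{ji}^\sigma$. Since $rp/q-p=r$,
$$\sum c_{ji}^p\le\sum_{j\le J}2^{jr}\mu\{\mathcal M>4^{-\sigma}2^j\}\lesssim\int\mathcal M_J^r\,d\mu .$$
Applied to the enlarged tents, (5.2) gives $(\int\mathcal M_J^r\,d\mu)^{1/q}\lesssim\mathsf S(\int\mathcal M_J^r\,d\mu)^{1/p}$. Dividing and letting $J\to\infty$ yields $\|\mathcal M\|_r\lesssim\mathsf S$.

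*Step 2: $p\le2$.* Let
$$\mathcal Gc=\Big(\sum_v|c_v|^p\delta(v)^{-\sigma p}|k_v|^{Mp/2}\Big)^{1/p}.$$
Then $\mathcal Sc\le\mathcal Gc$. If $p\le1$, then also $|\sum_vc_v\delta(v)^{-\sigma}k_v^{M/2}|\le\mathcal Gc$.

If $q\ge p$, (2.2) gives $\|\delta(v)^{-\sigma}k_v^{M/2}\|_q\lesssim\mathsf B$. Minkowski's inequality in $L^{q/p}$ then gives $\|\mathcal Gc\|_q\lesssim\mathsf B\|c\|_{\ell^p}$.

If $q<p$, note that $\mathcal M^p\ge(4t)^{-\sigma p}\mu(Q(v,t))$ on $Q(v,t)$. So $\int_{Q(v,t)}\mathcal M^{-p}d\mu\le(4t)^{\sigma p}$, and (2.2) gives $\|\mathcal Gc/\mathcal M\|_p\lesssim\|c\|_{\ell^p}$. By Hölder's inequality, $\|\mathcal Gc\|_q\lesssim\|\mathcal M\|_r\|c\|_{\ell^p}$.

Together with Step 1, (F1) and (5.1), this proves the proposition for $p\le2$.

*Step 3: $p>2$.* Apply Section 4 with $(p/2,q/2,2\sigma)$ in place of $(p,q,\sigma)$, with $\beta=M$ and $\psi_w=|k_w|^M$. Then $(p/2)'=s/2$, and $\mathcal M$ and $\mathsf B$ are replaced by their squares. The operator and its potential are
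$$\widetilde Tc=\int c(w)\delta(w)^{-2\sigma}|k_w|^Md\lambda(w),\qquad 
\widetilde W_\mu=\int\big(\delta(w)^{-\sigma}P_M(w)^{1/p}\big)^s|k_w|^Md\lambda(w).$$
The maps $c\mapsto(\int_{D_v}|c|\,d\lambda)_v$ and $(c_v)\mapsto\sum|c_v|1_{D_v}$ are bounded between $L^{p/2}(\lambda)$ and $\ell^{p/2}$. Hence $\|\widetilde T\|\approx\mathsf S^2$. We claim that
$$\widetilde W_\mu\approx U_\mu^s. \tag{5.3}$$

Fix $z$ and let $\varphi(t)=t^{-\sigma}\mu(Q(z,t))^{1/p}$. The function $t^\sigma\varphi(t)$ is nondecreasing, and $\varphi(t)\le\varphi(2)$ for $t\ge2$. Hence $U_\mu(z)^s\approx\sum\varphi(t)^s$, where $t$ runs over the powers of $2$ in $(\delta(z)/2,2]$.

By (2.3), the Bergman ball of radius one about $z_t$ contributes $\gtrsim\varphi(t)^s$ to $\widetilde W_\mu(z)$. These balls have bounded overlap, which gives the lower bound in (5.3).

For the upper bound, consider the shell $t/2\le\rho(z,w)<t$, with $t$ as above. There $Q(w,2^i\delta(w))\subset Q(z,2^{i+3}t)$. If $p<\infty$ and $M>\sigma p+1$, then (2.2) gives
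$$P_M(w)\lesssim t^{\sigma p}\sup_{i\ge0}2^{-i}\varphi(2^it)^p .$$
By (2.1), with $M>n+\sigma s$, the shell contributes $\lesssim\sum_{i\ge0}2^{-is/p}\varphi(2^it)^s$. If $p=\infty$, it contributes $\lesssim\varphi(t)^s$ directly. Summing over $t$, and using $\varphi\le\varphi(2)$ on $[2,\infty)$, proves (5.3).

If $q<p$, then Proposition 4.1, (5.3) and Step 1 give $\mathsf S\approx\|U_\mu\|_r$.

If $p\le q$, apply (4.1) and (5.3) to $\mu_Q$. This gives
$$\Big\|\delta(w)^{-2\sigma}\int_Q|k_w|^Md\mu\Big\|_{L^{s/2}(\lambda)}\approx\|U_{\mu_Q}\|^2_{L^s(\mu_Q)}.$$
The left side is the norm of $\widetilde T^*1_Q$, so it is at most $\|\widetilde T\|\mu(Q)^{1-2/q}$. Thus $\mathsf P\lesssim\mathsf S$. The same equivalence bounds the testing constant of Proposition 4.2 by $C\mathsf P^2$. That proposition therefore gives $\mathsf S^2\lesssim\mathsf B^2+\mathsf P^2$. ∎

## 6. Proof of Theorem A

For $p\le1$ the theorem is contained in Proposition 5.1. Let $p>1$. Take $b\ge(2q+5)M$ large enough for (F2) and Section 4. Let $T$ be the operator of Section 4 with $\beta=b$ and $\psi_w=k_w^b$. Its potential is $W=V_\mu^{p'}$.

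For bounded, compactly supported $c$, split
$$f_c=\int c(w)\delta(w)^{-\sigma}g_w\,d\lambda(w)+T(c\operatorname{sgn}\vartheta).$$
We estimate the first term by Theorem 3.1 with $a=c\delta^{-\sigma}$. Put $c_v=\int_{D_v}|c|\,d\lambda$ and $\Lambda_j=\{v:D_v\cap\Omega_j\ne\emptyset\}$. Then $\|(c_v)\|_{\ell^p}\lesssim\|c\|_{L^p(\lambda)}$, and
$$A_j\lesssim\sum_{v\in\Lambda_j}c_v\delta(v)^{-\sigma}|k_v|^M .$$
By (2.1), $\sum_{v\in\Lambda_j}|k_v|^M\lesssim1$. Each $v$ lies in boundedly many $\Lambda_j$. The Cauchy–Schwarz inequality therefore gives $(\sum_jA_j^2)^{1/2}\lesssim\mathcal S((c_v))$, and so
$$\|f_c-T(c\operatorname{sgn}\vartheta)\|_q\lesssim\mathsf S\|c\|_{L^p(\lambda)}. \tag{6.1}$$

Truncating a general $c$ and using Fatou's lemma and (F2), we get $N\lesssim\mathsf S+\|T\|$. Conversely, apply (6.1) to $c\,\overline{\operatorname{sgn}\vartheta}$ with $c\ge0$. By (F2) and monotone convergence, $\|T\|\lesssim N+\mathsf S$. Together with (5.1), this gives
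$$N\approx\mathsf S+\|T\|. \tag{6.2}$$

If $q<p$, Propositions 4.1 and 5.1 turn (6.2) into part (a).

If $p\le q$, Propositions 4.2 and 5.1 give $\mathsf B+\mathsf P\lesssim N\lesssim\mathsf B+\mathsf P+\mathsf T$. For every tent $Q$,
$$\Big|\int c(w)\delta(w)^{-\sigma}\int_Qk_w^b\,d\mu\,d\lambda(w)\Big|=\Big|\int_Qf_c\,d\mu\Big|\lesssim N\|c\|_{L^p(\lambda)}\,\mu(Q)^{1/q'} .$$
Duality gives $\mathsf T\lesssim N$, which completes part (b). ∎

## 7. Proof of Theorem B

Let $\phi=a_0+\sum a_I(1_{I_+}-1_{I_-})$ be a Haar polynomial, with Poisson integral $\mathcal P\phi$. Put
$$\|a\|^p=\sum|a_I|^p|I|,\qquad\|\phi\|=|a_0|+\|a\|,\qquad \mathcal W\phi=a_0+\sum a_I(1_{Q_{I_+}}-1_{Q_{I_-}}).$$
We use two facts from [HZ1]. Both hold for $1<p<\infty$, and neither involves $\mu$.

* The Poisson integral is an isomorphism from the completion of the Haar polynomials onto $\{f+\bar g:f,g\in\mathcal D^p_{p-1},\ g(0)=0\}$. See Proposition 2.1, the proof of Proposition 2.2, and Lemma 3.1 there.
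* If $e_I$ is the supremum of $|\mathcal P\phi-\mathcal W\phi|$ on $Q_I\setminus(Q_{I_+}\cup Q_{I_-})$, then $\|e\|\lesssim\|\phi\|$. See the proof of Theorem 3.4 there.

By the first fact and Fatou's lemma, $N$ is comparable to the best constant in $\|\mathcal P\phi\|_q\le C\|\phi\|$.

For a sequence $a$, let $E_a=(\sum|a_I|^pu_I^{-p}1_{Q_I})^{1/p}$, omitting $\mu$-null boxes. Then $\|E_a\|_p\le\|a\|$. Almost everywhere, $(\sum|a_I|^21_{Q_I})^{1/2}\le U^\Delta E_a$ and $|\sum a_Im_I1_{Q_I}|\le V^\Delta E_a$. Hence
$$\Big\|\Big(\sum|a_I|^21_{Q_I}\Big)^{1/2}\Big\|_q\le\|U^\Delta\|_r\|a\|,\qquad\Big\|\sum a_Im_I1_{Q_I}\Big\|_q\le\|V^\Delta\|_r\|a\|. \tag{7.1}$$

Let $\mathcal F_j$ be generated by the boxes with $|I|\ge2^{-j}$. As in [HZ1], the function
$$d_j=\sum_{|I|=2^{-j}}a_I(1_{Q_{I_+}}-1_{Q_{I_-}}-m_I1_{Q_I})$$
is $\mathcal F_{j+1}$-measurable and satisfies $\mathbb E_\mu(d_j\mid\mathcal F_j)=0$. For every $q>0$, [B, Theorem 21.1] gives
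$$\Big\|\sum d_j\Big\|_q\lesssim\Big\|\Big(\sum\mathbb E_\mu(|d_j|^2\mid\mathcal F_j)\Big)^{1/2}\Big\|_q+\big\|\sup_j|d_j|\big\|_q .$$
Now $|d_j|\le2\sum_{|I|=2^{-j}}|a_I|1_{Q_I}$, and this majorant is $\mathcal F_j$-measurable. So the first bound in (7.1) controls $\sum d_j$. It also controls the constant $a_0$ and, applied to $e$, the error $\mathcal P\phi-\mathcal W\phi$. Thus
$$\Big\|\mathcal P\phi-\sum a_Im_I1_{Q_I}\Big\|_q\lesssim\|U^\Delta\|_r\|\phi\|. \tag{7.2}$$
Together, (7.1) and (7.2) give $N\lesssim\|U^\Delta\|_r+\|V^\Delta\|_r$.

For the converse, let $z\in Q_I$ and $t_I=\min(9|I|,2)$. Then $Q_I\subset Q(z,t)$ for $t\in[t_I,2t_I]$. Hence $U^\Delta\lesssim U_\mu$, and Theorem A gives $\|U^\Delta\|_r\lesssim N$. By (7.2),
$$\Big\|\sum a_Im_I1_{Q_I}\Big\|_q\lesssim N\|a\|. \tag{7.3}$$

Let $x_I=|m_Iu_I|^{p'}$ on a finite set of intervals, and $x_I=0$ otherwise. Put $y_I=\sum_{J\supseteq I}x_J$ and $Z=\sum x_I1_{Q_I}$. For $\xi>0$ and $x_I>0$ we have $x_Iy_I^{\xi-1}\approx y_I^\xi-(y_I-x_I)^\xi$. Telescoping gives
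$$\sum_{x_I>0} x_Iy_I^{\xi-1}1_{Q_I}\approx Z^\xi .$$
Let $\theta=r/p'$ and $\gamma=\theta/q$. Choose $a_I=x_Iy_I^{\gamma-1}/m_I$ when $x_I>0$, and $a_I=0$ otherwise. Then $|a_I|^p|I|=x_Iy_I^{\theta-1}\mu(Q_I)$, and (7.3) becomes
$$\Big(\int Z^\theta d\mu\Big)^{1/q}\lesssim N\Big(\int Z^\theta d\mu\Big)^{1/p}.$$
Dividing, and letting the finite set increase to $\Delta$, gives $\|V^\Delta\|_r\lesssim N$. ∎

## References

[ARS1] N. Arcozzi, R. Rochberg, E. Sawyer, *Carleson measures for analytic Besov spaces*, Rev. Mat. Iberoam. 18 (2002).

[ARS2] N. Arcozzi, R. Rochberg, E. Sawyer, *Carleson measures for the Drury–Arveson Hardy space and other Besov–Sobolev spaces on complex balls*, Adv. Math. 218 (2008).

[B] D. L. Burkholder, *Distribution function inequalities for martingales*, Ann. Probab. 1 (1973).

[CO] C. Cascante, J. M. Ortega, *Carleson measures for weighted holomorphic Besov spaces*, arXiv:math/0702823.

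[COV] C. Cascante, J. M. Ortega, I. E. Verbitsky, *On $L^p$–$L^q$ trace inequalities*, J. London Math. Soc. 74 (2006).

[CV] W. S. Cohn, I. E. Verbitsky, *Nonlinear potential theory on the ball, with applications to exceptional and boundary interpolation sets*, Michigan Math. J. 42 (1995).

[GP] D. Girela, J. Á. Peláez, *Carleson measures, multipliers and integration operators for spaces of Dirichlet type*, J. Funct. Anal. 241 (2006).

[GPPR] D. Girela, J. Á. Peláez, F. Pérez-González, J. Rättyä, *Carleson measures for the Bloch space*, Integral Equations Operator Theory 61 (2008).

[HZ1] B. Hu, X. Zhou, *A full characterization of the Dirichlet Carleson embedding $\mathrm{id}:\mathcal D^p_{p-1}\to L^p(\mu)$ for $p>2$*, arXiv:2608.31134.

[HZ2] B. Hu, X. Zhou, *The $p$-Bloch–Carleson measure problem for $0<p<\infty$: a complete characterization via Carleson tents*, arXiv:2606.16760.

[L] D. H. Luecking, *Embedding theorems for spaces of analytic functions via Khinchine's inequality*, Michigan Math. J. 40 (1993).

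[R] W. Rudin, *Function Theory in the Unit Ball of $\mathbb C^n$*, Springer, 1980.

[S] E. Sawyer, *A characterization of a two-weight norm inequality for maximal operators*, Studia Math. 75 (1982).

[T] E. Tchoundja, *Carleson measures for the generalized Bergman spaces via a $T(1)$-type theorem*, Ark. Mat. 46 (2008).

[V] I. E. Verbitsky, *Weighted norm inequalities for maximal operators and Pisier's theorem on factorization through $L^{p\infty}$*, Integral Equations Operator Theory 15 (1992).

[VW] A. Volberg, B. D. Wick, *Bergman-type singular integral operators and the characterization of Carleson measures for Besov–Sobolev spaces on the complex ball*, Amer. J. Math. 134 (2012); arXiv:0910.1142.

[W] Z. Wu, *Carleson measures and multipliers for Dirichlet spaces*, J. Funct. Anal. 169 (1999).

[ZZ] R. Zhao, K. Zhu, *Theory of Bergman spaces in the unit ball of $\mathbb C^n$*, Mém. Soc. Math. Fr. 115 (2008).
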